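\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,geometry}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\one}{{\mathsf 1}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\Text}{T_{\rm ext}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Bistability of the contact process on rewiring networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:}} We study the contact process on a sparse network in which healthy vertices redirect each edge leading to an infected neighbour, at rate $\rho$, to a uniformly chosen vertex. Moment closures predict that such models are bistable. We prove this for large mean degree $\mu$ and infection rates $10\sqrt\rho\le\lambda\le c\rho/\mu$: an infection of half the vertices dies out in linear time, while an infection of all vertices keeps a density close to one for a stretched exponential time. The order $\sqrt\rho$ is optimal, and the onset of long survival is a first order phase transition.
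\end{quote}

\begin{quote}
{\small {\bf R\'esum\'e:}} Nous consid\'erons le processus de contact sur un r\'eseau dilu\'e dont les sommets sains redirigent au hasard leurs ar\^etes vers des voisins infect\'es. Nous d\'emontrons la bistabilit\'e pr\'edite pour ce mod\`ele et d\'eterminons l'ordre de grandeur du seuil de persistance.
\end{quote}

\noindent\emph{MSC Classification:} Primary 60K35; Secondary 05C82, 82C22.

\section{Introduction}

The contacts that carry an infection often change in response to it, as healthy individuals move away from those who are ill. The standard model for the infection is the contact process, or SIS epidemic, in which infected vertices of a graph recover at rate one and transmit along each edge at rate $\lambda>0$. On a finite graph it eventually dies out, and one asks whether its \emph{extinction time} is short or enormously long.
\medskip

If the graph is fixed, or follows a stationary reversible evolution that ignores the infection, the process is attractive and self-dual. The expected density of infection, starting from full occupancy, then equals the survival probability from a single uniformly chosen vertex. An infection that can maintain a positive density can therefore also invade.
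\medskip

Gross, D'Lima and Blasius \cite{GDB06} predicted that this fails when the network reacts. In their model a healthy vertex cuts each edge to an infected neighbour at rate $\rho$ and attaches it to a random healthy vertex. Simulations and a moment closure showed \emph{bistability}: for a range of infection rates a small outbreak dies out, but an established epidemic persists. See \cite{M10} for a refined approximation. Zanette and Risau-Gusm\'an \cite{ZR08} studied the rule in which the new neighbour is chosen among all vertices, whatever their state, and their mean-field analysis points to the same scenario. This second rule is the one commonly adopted in the probability literature \cite{J19,DY22}.
\medskip

Rigorous work on rewiring has concentrated on epidemics without reinfection. For these, Ball and Britton \cite{BB22} and Durrett and Yao \cite{DY22} proved that the final size can be a discontinuous function of the infection rate. For recurring infections there are results on related adaptive models. In \cite{CSW22,HW26} edges are switched off temporarily but never moved. Fernley, M\"orters and Ortgiese \cite{FMO25} study outbreaks on a network which is resampled around infected vertices. For the contact process with rewiring, as far as we know, neither long survival nor bistability has been proved. The process is not attractive, no dual is available, and the law of the network at late times is unknown.
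\medskip

The aim of this paper is to prove bistability for the rule of \cite{ZR08}. For large mean degree~$\mu$ and a small absolute constant $c>0$, Theorem~\ref{main} shows that
\begin{itemize}
\item if $\lambda\le c\rho/\mu$, an infection of at most half the vertices dies out quickly, on any graph;
\item if also $\lambda\ge10\sqrt\rho$, an infection of all vertices persists at a density close to one;
\item if instead $\lambda$ is also below $c\sqrt\rho/\mu$, even an infection of all vertices dies out quickly.
\end{itemize}
The persistence threshold is thus of order $\sqrt\rho$, and the bistable window extends from there to infection rates of order $\rho$.
\medskip

The infection survives in this window because healthy vertices are rare. A vertex that has just recovered rewires its edges many times, but almost always to other infected vertices, and it is soon reinfected. Before this happens it occasionally links to a vertex that had escaped earlier, and then passes the infection on to it. Once healthy vertices are common, the same rewiring shelters the edges among them, and the infection collapses.
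\medskip

Our method comes from the work of Jacob, Linker and M\"orters \cite{JLM22} on networks whose edges are updated independently of the infection, which builds on \cite{JM17,JLM19}. In the proof of \cite[Theorem~5]{JLM22} each vertex receives a \emph{score}, corrected by a term for each relevant edge that reflects its chance of being used before it is updated. The corrections absorb the fast edge transitions, and the total score becomes a supermartingale. There this proves extinction. We use scores of the same design to prove survival, and to control the network itself. The reinfection mechanism is a relative of the \emph{local survival} strategy of \cite{BB05,JLM22}, except that the neighbours which reinfect a vertex are now constantly being replaced. The passage from drift to exponential bounds is classical, see \cite{H82}.

\section{Main results}

A \emph{configuration} consists of a multigraph without loops on $\{1,\dots,N\}$, with $K=\mu N/2$ edges, and a partition of the vertices into a set $\cS$ of susceptible and a set $\cI$ of infected vertices. The mean degree $\mu$ is fixed, and we ignore rounding. An edge between $\cS$ and $\cI$ is \emph{discordant}, and its susceptible endpoint is its \emph{owner}. The configuration evolves as follows.
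\begin{itemize}
\item Every infected vertex becomes susceptible at rate one.
\item Every discordant edge infects its owner at rate $\lambda$.
\item Every discordant edge is \emph{rewired} at rate $\rho$. A \emph{target} is drawn uniformly from $\{1,\dots,N\}$ and the infected end of the edge is moved there. If the target is the owner, nothing happens.
\end{itemize}
Let $\Text$ be the first time at which $\cI$ is empty. With $\mu,\lambda,\rho$ fixed and $N\to\infty$, we speak of
\begin{itemize}
\item \emph{fast extinction} if $\Text\le3N$ with high probability;
\item \emph{slow extinction} if $\Text\ge\exp(N^{1/10})$ with high probability.
\end{itemize}
Write $k_v$ for the degree of $v$. We call a graph \emph{admissible} if
\begin{equation}\label{adm}
\sum_v e^{-k_v}\le \frac N\mu\qquad\text{and}\qquad \sum_v e^{k_v/\mu}\le10N.
\end{equation}
For $\mu\ge1$ every $\mu$-regular graph is admissible. So is, with high probability, the Erd\H{o}s--R\'enyi graph with $K$ edges, for which the two sums divided by $N$ converge to $e^{-\mu(1-1/e)}$ and $\exp(\mu(e^{1/\mu}-1))$.

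\begin{theorem}\label{main}
There are absolute constants $\mu_0\geq 1$ and $c>0$ with the following property. Let $\mu\ge\mu_0$ and $0<\lambda\le c\rho/\mu$, and put $a=\sqrt{200\mu\lambda/\rho}$, so that $a\le\frac12$.
\begin{itemize}
\item[(a)] Start from \textbf{any configuration with at least $aN$ susceptible vertices}. Then there is fast extinction. More precisely, with high probability, uniformly in the configuration, there are at most $aN/4$ transmissions and $\Text\le2N$.
\smallskip
\item[(b)] Start from an \textbf{admissible graph with all vertices infected}.
\begin{itemize}
\item[(i)] If $\lambda\le c\sqrt\rho/\mu$, there is fast extinction.
\item[(ii)] If $\lambda\ge10\sqrt\rho$, there is slow extinction. More precisely, with high probability,
\[
|\cS|\le\frac{\lambda}{20\rho}\,N\qquad\text{at all times }t\le\exp(N^{1/10}).
\]
\end{itemize}
\end{itemize}
In particular, the process is bistable whenever $10\sqrt\rho\le\lambda\le c\rho/\mu$.
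\end{theorem}

\begin{remark}
The transition between {\rm (i)} and {\rm (ii)} is of first order in the following sense. Apply {\rm (a)} at the first time when $|\cS|\ge aN$. It shows that, for every $\lambda\le c\rho/\mu$, with high probability the density of infection exceeds $1-a$ throughout the life of the infection, except during a final period of length at most $2N$. There is thus no metastable state of intermediate density. For $\lambda\le10\sqrt\rho$ we have $a\le45\mu^{1/2}\rho^{-1/4}$, so for large $\rho$ the long-time density jumps from zero to almost one.
\end{remark}

\begin{remark}
Several questions remain open. The thresholds in {\rm (i)} and {\rm (ii)} differ by a factor of order $\mu$, and we expect the true extinction time in {\rm (ii)} to be exponential in $N$. We do not treat $\lambda>c\rho/\mu$, and the constants we obtain are far from optimal. Our survival proof uses that the target is usually infected, so it does not cover the rule of \cite{GDB06}, where the target is always susceptible.
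\end{remark}

The proof has two independent parts.
\medskip

\emph{Lower bounds} on the extinction time rest on three properties, each of which depends on the others. Most vertices must have many infected neighbours, susceptible vertices must be reinfected quickly, and edges must not pile up on a few vertices. We measure each property by a score, and show that every score has a restoring drift as long as all three properties hold. The third is the most delicate. A vertex of very large degree is reinfected before it can rewire more than a small fraction of its edges. Edges between such vertices are therefore almost frozen, and even a slow leak into them would be fatal on our time scale.
\medskip

\emph{Upper bounds} use that an edge end cannot leave a vertex while that vertex is susceptible. Every transmission is accompanied by about $\rho/\lambda$ rewirings. If many vertices stay susceptible, they therefore collect more edge ends than are available.
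\medskip

Section~3 proves part (b)(ii), and Section~4 proves parts (a) and (b)(i). The score that controls the degrees is constructed in the appendix, Section~5.

\section{Lower bounds}

\subsection{Scores and lower bounds framework}

Put $q=\rho/\lambda$ and $\eps=10^{-5}$. In this section and in the appendix we work under the assumptions of Theorem~\ref{main}(b)(ii), which read
\[
\mu\ge\mu_0,\qquad r:=\mu/q\le c,\qquad \lambda\ge100q.
\]
Inequalities are asserted for large enough $\mu_0$ and small enough $c$, both absolute, and for large~$N$. Constants in $O(\cdot)$ and $o(\cdot)$ may depend on $\mu,\lambda,\rho$.
\medskip

Let $m_{uv}$ be the number of edges between $u$ and $v$, and write $u\sim v$ if $m_{uv}\ge1$. Set
\[
i_v=\sum_{u\in\cI}m_{uv},\qquad j_v=k_v-i_v,\qquad S=|\cS|,\qquad X=\sum_{u\in\cS}i_u .
\]
Thus $X\le K$ is the number of discordant edges. We say that a rewiring \emph{lands} on its target. It does not change the degree of the owner.
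\medskip

For a function $F$ of the configuration, $\delta F$ denotes its increment at a transition. The generator is $\cL F=\sum\text{rate}\cdot\delta F$, summed over all transitions. We also use
\[
\cL^+F=\sum\text{rate}\cdot\big(\delta F+\tfrac1{10}|\delta F|\big)\ \ge\ \cL F .
\]
The map $x\mapsto x+|x|/10$ is increasing, subadditive and positively homogeneous. To bound $\cL^+F$ we may therefore bound each increment from above by a sum of terms, and count positive terms with a factor $1.1$ and negative terms with a factor $0.9$.
\medskip

The \emph{connectivity score} $\psi_v$ is small if $v$ has, or is about to have, many infected neighbours. For $u\in\cS$ let $\omega_u=(i_u\wedge q)/(4q)$. This is comparable to the chance that $u$ is infected before a given one of its discordant edges is rewired. Put
\[
Z=\sum_{u\in\cS}(i_u\wedge q),\qquad n_v=i_v+\sum_{u\in\cS,\,u\sim v}\omega_u,\qquad
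\psi_v=\begin{cases}\exp\big(-n_v-\frac Z{15N}\big)&\text{if }v\in\cI,\\ 1&\text{if }v\in\cS.\end{cases}
\]
The \emph{escape score} $\phi_v$ measures how far a susceptible vertex is from reinfection. Let $H$ be the number of $u\in\cS$ with $i_u\ge2$, and let $\xi=qH/(10N)$. Put $\phi_v=0$ for $v\in\cI$, and for $v\in\cS$ put
\[
\phi_v=\begin{cases}
e^{-i_v}&\text{if }i_v\ge1,\\
\frac12&\text{if $i_v=0$ and $v$ has a neighbour $u$ with $i_u\ge1$},\\
1-\xi&\text{otherwise.}
\end{cases}
\]
The total scores are $\Psi=\sum_v\psi_v$ and $\Phi=\sum_v\phi_v$.

\begin{definition}
Let $\Delta=N^{1/9}$. A configuration is \emph{good} if
\begin{equation}\label{good}
\max_vk_v\le\Delta,\quad \sum_v(k_v-q)_+\le\frac K4,\quad S\le\frac N{20q},\quad \Psi\le\eps N,\quad \Phi+\frac S\lambda\le\frac N{100q}.
\end{equation}
\end{definition}

All drifts below are evaluated at good configurations. There, and after one further transition, $\xi\le\frac1{100}$. We repeatedly use two bounds on rates.
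\begin{itemize}
\item Rewirings land on a given vertex at rate at most $\rho X/N\le\rho\mu/2$.
\item A given discordant edge lands in $\cS$ at rate at most $\rho S/N\le\lambda/20$.
\end{itemize}
At most $X$ infected vertices have a susceptible neighbour. The others satisfy $\psi_v\ge0.99e^{-i_v}$, because $Z\le qS\le N/20$. Hence
\begin{equation}\label{dom}
\sum_{v\in\cI}e^{-i_v}\le2\Psi+X\qquad\text{and}\qquad \big|\{v\in\cI\colon i_v\le1\}\big|\le3\Psi+X .
\end{equation}
To handle recoveries in the presence of multiple edges we note that, by convexity,
\begin{equation}\label{convex}
\sum_w\big(e^{x_w-n}-e^{-n}\big)\le1\qquad\text{whenever $x_w\ge0$ and }\sum_wx_w\le n .
\end{equation}

Finally, call a family of scores $(f_v)$ \emph{regular} if $\sum_v|\delta f_v|=O(\Delta^2)$ at every transition from a good configuration. Both $(\psi_v)$ and $(\phi_v)$ are regular. Indeed, $Z/N$ and $\xi$ change by $O(\Delta/N)$. Apart from these quantities, the scores of $v$ depend only on the edges at $v$ and on the states and values $i_u$ of $v$ and its neighbours, and a transition alters these data for $O(\Delta^2)$ vertices $v$.

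\subsection{Connectivity}

\begin{proposition}\label{conn}
At every good configuration, $\cL\Psi\le3N-\frac\mu{30}(\Psi-S)$.
\end{proposition}

\begin{proof}
Let $Y=\sum_{u\in\cS}i_u(i_u\wedge q)$, so that $X\le Y$ and $Z\le Y$. We first bound the drift of $Z$. By \eqref{good}, at most $qS+K/4\le3K/8$ edges have a susceptible endpoint. Hence $\sum_{w\in\cI}i_w\ge5K/4$, and using \eqref{good} again, $\sum_{w\in\cI}(i_w\wedge q)\ge K$.

The recovery of $w$ adds $i_w\wedge q$ to $Z$. By concavity it lowers each existing term $i_u\wedge q$ by at most a fraction $m_{uw}/i_u$ of its value, and these fractions sum to one over $w$. The infection of $u$ lowers $Z$ by at most $i_u\wedge q$. A rewiring lowers $Z$ by at most one, and only if it lands in $\cS$. Therefore
\begin{equation}\label{driftZ}
\cL Z\ge K-Z-\lambda Y-\tfrac1{20}\lambda X\ge\tfrac12\mu N-3\lambda Y .
\end{equation}

Now fix $v\in\cI$ and set aside its own recovery, which contributes at most one to $\cL\psi_v$. We list the contributions of the other transitions to the drift of $e^{-n_v}$.
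\begin{itemize}
\item {\bf Infection of, or rewiring by, a susceptible neighbour $u$.} The infection has rate $\lambda i_u$ and raises $n_v$ by at least $1-\omega_u\ge\frac34$. A rewiring lowers $n_v$ by at most $\omega_u$, and only if it moves the only edge between $u$ and $v$, or lands in $\cS$. Since $e^{\omega_u}-1\le\frac87\omega_u$, $\omega_u\le\frac14$ and $\rho\omega_u\le\lambda i_u/4$, the contribution is at most
\[
e^{-n_v}\Big(-\tfrac12\lambda i_u+\tfrac87\omega_u\big(\rho+\tfrac1{20}\lambda i_u\big)\Big)\le0 .
\]
\item {\bf Landings on $v$ from an owner $u\not\sim v$.} These have rate $\rho i_u/N$ and raise $n_v$ by $\omega_u$. Since $1-e^{-\omega_u}\ge\frac78\omega_u$ and $v$ has at most $\Delta$ neighbours, they contribute at most
\[
-e^{-n_v}\,\frac{\lambda Y}{5N}+O(\Delta^2/N).
\]
\item {\bf Recoveries.} The recovery of $w$ lowers $n_v$ by at most
$x_w=m_{vw}+\sum_{u\in\cS,u\sim v}\omega_um_{uw}/i_u$. As $\sum_{w\in\cI}x_w\le n_v$, the contribution is at most one by \eqref{convex}.
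\end{itemize}
No other transition lowers $n_v$.

The increments of $\zeta=Z/(15N)$ are $O(\Delta/N)$. The total jump rate is $O(N)$, and transitions that change $n_v$ have total rate $O(\Delta^3)$. The product and chain rules thus hold for $e^{-n_v}e^{-\zeta}$ up to an error $O(\Delta^4/N)=o(1)$. With \eqref{driftZ} we get, uniformly in $v\in\cI$,
\[
\cL\psi_v\le2-\psi_v\frac{\lambda Y}{5N}-\psi_v\cL\zeta+o(1)\le3-\frac\mu{30}\psi_v .
\]
For $v\in\cS$ the score $\psi_v=1$ cannot increase. Summing over $v$ gives the result.
\end{proof}

\subsection{Local survival}

The next result shows that every susceptible vertex, even an isolated one, is reinfected at an effective rate of order at least $q$.

\begin{proposition}[\textbf{Local survival}]\label{local}
At every good configuration and for every $v\in\cS$,
\[
\cL^+\phi_v\le2-\tfrac1{25}\,q\,\phi_v .
\]
\end{proposition}

\begin{proof}
We go through the three cases in the definition of $\phi_v$.
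\smallskip

{\bf (1)} Suppose $i_v\ge1$. Infection of $v$ sends $\phi_v$ to zero at rate $\lambda i_v$. If $i_v$ drops to $i'\ge0$, the new score is at most $e^{-i'}$. Such a drop is caused either by a rewiring of $v$ landing in $\cS$, or by a recovery. By \eqref{convex},
\[
\cL^+\phi_v\le\lambda i_v\phi_v\big(-0.9+1.1\tfrac{e-1}{20}\big)+1.1\le2-\tfrac12\lambda\phi_v .
\]

{\bf (2)} Suppose $i_v=0$ and fix a neighbour $u$ with $i_u\ge1$. Then $u\in\cS$, and the edges between $u$ and $v$ cannot move. At rate at least $\lambda$ the vertex $u$ is infected, and $\phi_v$ drops from $\frac12$ to at most $1/e$. The score can increase only if $i_u$ drops to zero. This requires either $i_u=1$ and a landing of that edge in $\cS$, or the recovery of the only infected neighbour of $u$. Hence
\[
\cL^+\phi_v\le-0.9\lambda\big(\tfrac12-\tfrac1e\big)+0.55\big(\tfrac\lambda{20}+1\big)\le1-\tfrac1{20}\lambda .
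\]

{\bf (3)} Suppose $\phi_v=1-\xi$. Let $X_2$ be the sum of $i_u$ over all $u\in\cS$ with $i_u\ge2$, so that $X\le X_2+S$. By \eqref{dom} and \eqref{good}, at least $0.9N-X_2$ infected vertices $w$ have $i_w\ge2$, and each of them joins the set counted by $H$ when it recovers. A member $u$ leaves this set by infection at rate $\lambda i_u$, by rewiring at rate at most $\lambda i_u/20$, and through recoveries at rate at most $2\le i_u$. Thus
\[
\cL^+(-H)\le-0.9(0.9N-X_2)+1.1(1.05\lambda+1)X_2\le-0.8N+2\lambda X_2 .
\]
At every transition $\delta\phi_v\le-\delta\xi$. Moreover, at rate $\rho X_2/N$ an owner $u$ with $i_u\ge2$ lands an edge on $v$. The new score is then $\frac12$, so that $\delta\phi_v\le-\delta\xi-0.49$. We conclude that
\[
\cL^+\phi_v\le\frac q{10N}\big(-0.8N+2\lambda X_2\big)-0.44\,\frac{\rho X_2}N\le-0.08\,q .
\]
Since $\lambda\ge q$, each of the three bounds implies the claim.
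\end{proof}

\subsection{Slow extinction}

The last ingredient is a \emph{degree score}. It lives on the scale $Q=\mu^{1/3}q^{2/3}$, which lies between $\mu$ and $q$:
\begin{equation}\label{scales}
Q/q=q\mu/Q^2=r^{1/3},\qquad \mu/Q=r^{2/3}.
\end{equation}

\begin{proposition}\label{degree}
There is a regular family of scores $(y_v)$ such that $|y_v-k_v/Q|\le1$ at good configurations and after one further transition, and such that $V_v=e^{y_v/100}$ satisfies
\[
\cL V_v\le1-\gamma V_v,\qquad \gamma:=\eps/100,
\]
at every good configuration.
\end{proposition}

The proof is given in the appendix. Let $\tau$ be the first time at which the configuration is not good. We need the following standard bound on fluctuations.

\begin{lemma}\label{mart}
Let $F_t$ be a function of the configuration at time $t$ that may also depend smoothly on $t$. Suppose $|\delta F|\le N^{1/4}$ at all transitions from good configurations, and let
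$M_t=F_{t\wedge\tau}-F_0-\int_0^{t\wedge\tau}(\partial_s+\cL)F_s\,ds$. Then, for large $N$ and every $n\ge0$,
\[
\mathbb P\Big(\sup_{n\le t\le n+1}|M_t-M_n|\ge N^{6/7}\Big)\le\exp(-N^{1/6}).
\]
\end{lemma}

\begin{proof}
The total jump rate is at most $RN$ with $R=1+(\lambda+\rho)\mu/2$. Put $\vartheta=N^{-2/3}$. Since $e^x-1-x\le x^2$ for $|x|\le1$, the processes $\exp(\pm\vartheta M_t-\vartheta^2RN^{3/2}t)$ are supermartingales. The maximal inequality bounds the probability by $2\exp(RN^{1/6}-N^{4/21})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)(ii)]
Let $T=\exp(N^{1/10})$. The initial configuration is good by \eqref{adm}, which gives $\Psi\le N/\mu$, $\max_vk_v\le\mu\log(10N)$ and $\sum_v(k_v-q)_+\le10\mu e^{-1/r}N$. It also gives $\sum_vV_v(0)\le11N$. We show that, with high probability, none of the five conditions in \eqref{good} is violated at time $\tau\wedge T$. Then $\tau>T$, which proves the claim.
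\smallskip

{\bf The maximal degree.} By Proposition~\ref{degree}, $\mathbb E V_v(\tau\wedge T)\le V_v(0)+T$. By Markov's inequality, the probability that some degree exceeds $\Delta$ at time $\tau\wedge T$ is at most
\[
N(11+T)\exp\big(-(\Delta/Q-1)/100\big)\longrightarrow0 .
\]

{\bf The excess degree.} For an integer $1\le n\le T+1$ let $t_n=(n-\lceil N^{1/8}\rceil)_+$. For $t\in[t_n,n]$ define
\[
F_t=\sum_v\log\big(1+b_tV_v(t)\big),\qquad b_t=b\,e^{-\gamma(n-t)},\qquad b=e^{-(q/Q-2)/100}.
\]
By concavity of the logarithm and Proposition~\ref{degree}, at good configurations
\[
(\partial_t+\cL)F_t\le\sum_v\frac{b_t(\gamma V_v+\cL V_v)}{1+b_tV_v}\le Nb_t .
\]
Each summand of $F_t$ is a Lipschitz function of $y_v$, so the jumps of $F$ are $O(\Delta^2)$ and Lemma~\ref{mart} applies. With high probability its bound holds for all these $n$ and all unit intervals in $[t_n,n]$ at once. The martingale part of $F$ then varies by $O(N^{1/8+6/7})=o(N)$ on $[t_n,n]$.

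Choose $n$ with $\tau\wedge T\in[n-1,n]$. If $t_n=0$, then $F_{t_n}\le11bN$. Otherwise the configuration at time $t_n$ is good, and $F_{t_n}\le N\exp(-\gamma N^{1/8}+O(\Delta))=o(1)$. In both cases
\[
F_{\tau\wedge T}\le(11+1/\gamma)\,bN+o(N).
\]
For $t\in[n-1,n]$ we have $b_tV_v\ge\exp((k_v-q)/(100Q))$. Hence, at time $\tau\wedge T$, by \eqref{scales},
\[
\sum_v(k_v-q)_+\le100Q\,F_{\tau\wedge T}\le C\,r^{-2/3}\exp\big(-r^{-1/3}/100\big)\,\mu N+o(N)
\]
for an absolute constant $C$. As $r\le c$, this is less than $K/4$.
\smallskip

{\bf The remaining conditions.} At good configurations we have three linear drift bounds. First, by Proposition~\ref{conn},
\begin{equation}\label{lin1}
\cL\Psi\le\tfrac\mu{30}\big(\tfrac12\eps N-\Psi\big).
\end{equation}
Second, an infected vertex $v$ acquires an escape score of at most $e^{-i_v}$ when it recovers. Proposition~\ref{local} and \eqref{dom} therefore give $\cL\Phi\le2S-q\Phi/25+2\Psi+X$. Since $\cL S\le N-\lambda X$, the function $\Phi^*=\Phi+S/\lambda$ satisfies
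\begin{equation}\label{lin2}
\cL\Phi^*\le3S+2\Psi+\tfrac N\lambda-\tfrac q{25}\Phi^*\le\tfrac q{25}\big(\tfrac{75\eps}qN-\Phi^*\big).
\end{equation}
Third, susceptible vertices with $i_v=0$ have $\phi_v\ge\frac12$, so $X\ge S-2\Phi$. Using $\lambda\ge100q$,
\begin{equation}\label{lin3}
\cL S\le N-\lambda(S-2\Phi)\le\lambda\big(\tfrac3{100q}N-S\big).
\end{equation}
Each of \eqref{lin1}--\eqref{lin3} has the form $\cL F\le\kappa(\theta N-F)$ with positive constants $\kappa,\theta$. In each case $F_0\le\theta N$, and the threshold for $F$ in \eqref{good} is at least $(\theta+2\eta)N$ for some fixed $\eta>0$.

By regularity, with high probability the bound of Lemma~\ref{mart} holds for these three functions and all integers $n\le T$. Let $t=\tau\wedge T$, and let $t'$ be the supremum of the times in $[0,t]$ at which $F\le(\theta+\eta)N$. Between $t'$ and $t$ the drift is at most $-\kappa\eta N$, so
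\[
F_t\le(\theta+\eta)N+N^{1/4}-\kappa\eta N(t-t')+O\big(N^{6/7}(1+t-t')\big)<(\theta+2\eta)N .
\]
This completes the proof.
\end{proof}

\section{Upper bounds}

\subsection{Upper bound by counting edge ends}

We keep the notation $q=\rho/\lambda$.

\begin{lemma}\label{count}
Fix $\alpha\in(0,1]$ with $q\alpha\ge200$, and start from a configuration with at least $\alpha N$ susceptible vertices. With high probability, uniformly in the configuration, the following holds. If the number of transmissions ever reaches $\alpha N/4$, then at least $q\alpha^2N/64$ distinct edges have been rewired by that time.
\end{lemma}

\begin{proof}
Every discordant edge rings at rate $\lambda+\rho$. A ring is a transmission with probability $1/(1+q)$, and otherwise a rewiring with a uniform target. We read these decisions and targets from infinite i.i.d.\ sequences. Fix a set $W$ of $n=\lceil\alpha N\rceil$ initially susceptible vertices, and let $L=\lfloor qn/8\rfloor$. The following three events have high probability.
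\begin{itemize}
\item In the sequence of decisions, at least $L$ rewirings precede transmission number $\lceil\alpha N/4\rceil$. This is the law of large numbers.
\item Every $W'\subseteq W$ with $|W'|\ge3n/4$ contains at least $\alpha L/2$ of the first $L$ targets. By a Chernoff bound, a given $W'$ fails with probability at most $e^{-\alpha L/24}\le e^{1-n}$, and there are at most $2^n$ sets.
\item At most $\sqrt N$ of the first $L$ rewirings have the owner as their target. The expected number of such rewirings is at most $L/N$.
\end{itemize}
Suppose these events occur and the number of transmissions reaches $\alpha N/4$. Then the $L$-th rewiring has taken place earlier. Let $W'$ consist of the vertices of $W$ that have not been infected up to that rewiring, so that $|W'|\ge3n/4$. At least $\alpha L/2-\sqrt N$ of the first $L$ rewirings moved an edge end into $W'$. Only ends at infected vertices can move, so these ends are all distinct. They belong to at least $\alpha L/4-\sqrt N\ge q\alpha^2N/64$ edges.
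\end{proof}

\subsection*{Application of Lemma~\ref{count} to a partly infected network}

We prove Theorem~\ref{main}(a). We have $qa\ge qa^2=200\mu\ge200$ and $qa^2N/64>K$. By Lemma~\ref{count}, with high probability there are fewer than $aN/4$ transmissions in total, and hence at most $5N/4$ recoveries. Until extinction, recoveries occur at rate at least one. So with high probability $\Text\le2N$. \qed

\subsection*{Application of Lemma~\ref{count} to a fully infected network}

We prove Theorem~\ref{main}(b)(i). Let $U_t$ be the set of vertices that have recovered at least once by time $t$. The first recovery times are independent standard exponentials, and by \eqref{adm} the initial degrees are $O(\log N)$. By Chebyshev's inequality, for each fixed $t\in(0,\frac1{10}]$, with high probability $|U_t|\ge0.9tN$ and the initial degrees in $U_t$ sum to at most $2\mu tN$. An edge first becomes discordant when one of its initial endpoints recovers. Hence
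\begin{equation}\label{active}
\text{at most $2\mu tN$ edges have been discordant by time $t$.}
\end{equation}

Let $J(t)$ count the transmissions up to time $t$. Put $s_0=2000\mu/q\le2000c$ and $s_j=2^js_0$. We claim that, with high probability,
\begin{equation}\label{ind}
J(s_j)\le s_jN/4\qquad\text{for all $j\geq 0$ with }s_j\le\tfrac1{10}.
\end{equation}
The number of such $j$ does not depend on $N$, so we can argue by induction.

By \eqref{active}, with high probability $J(s_0)$ is bounded by a Poisson variable with mean
\[
2\lambda\mu s_0^2N=4000\,\frac{\lambda^2\mu^2}\rho\,s_0N\le4000c^2s_0N .
\]
This gives \eqref{ind} for $j=0$. If \eqref{ind} holds for $j$, then at time $s_j$ we have $S\ge|U_{s_j}|-J(s_j)\ge s_jN/2$. If $s_{j+1}\le\frac1{10}$, we apply Lemma~\ref{count} from time $s_j$ with $\alpha=s_j/2$. Here $q\alpha\ge1000\mu$ and
\[
q\alpha^2N/64\ge\tfrac{2000}{256}\,\mu s_jN>2\mu s_{j+1}N .
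\]
By \eqref{active} there are fewer than $s_jN/8$ transmissions in $(s_j,s_{j+1}]$, which gives \eqref{ind} for $j+1$.

The last of these times satisfies $\frac1{20}<s_j\le\frac1{10}$, and at that time $S\ge N/40$. Since $a\le\sqrt{200c}\le\frac1{40}$, part (a) shows that $\Text\le\frac1{10}+2N$ with high probability. \qed

\section{Appendix: Proof of Proposition~\ref{degree}}

A vertex receives edge ends at an average rate of order $q$, and a vertex of large degree rewires about $q$ edges per recovery. These two effects are comparable, so the degree alone is not a useful score. We use two further facts. Almost every end that lands on an infected vertex is soon moved on, so it should be counted at a discount. Also, the rewirings of $v$ replace its neighbours by typical vertices, which later recover and take their edges away from $v$. The score credits $v$ in advance for both effects.
\medskip

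Define
\[
\alpha(k)=\frac{q-\eps Q}{q+2k},\qquad \beta(k)=e^{-k/(100q)} .
\]
We have $\alpha\ge\beta/400$, because $1+2x\le200e^{x/100}$ for $x\ge0$. Moreover,
\begin{equation}\label{alpha}
\frac{\eps Q}q\le1-\alpha(k)\le\frac{\eps Q+2k}q,\qquad \lambda k\,\alpha(k)\le\frac\rho2\big(1-\alpha(k)\big),\qquad|\alpha'|\le\frac2q .
\end{equation}
For a vertex $v$ put
\begin{align*}
A_v&=\sum_{u\in\cS}m_{uv}\,\alpha(k_u), & \tilde k_v&=k_v-\one_{v\in\cI}\,(A_v\wedge Q),\\
B_v&=\sum_{u\in\cI}m_{uv}\,\beta(k_u), & d_v&=(1-B_v/Q)_+,\\
\pi_v&=\one_{v\in\cS}\,\big(1\wedge(i_v/Q-4)_+\big), & D_v&=d_v\,(1-\pi_v/10),\\
h_v&=\one_{v\in\cS}\Big(\eps(1+\phi_v)+\frac{2qS}{QN}\Big), & g&=\frac1N\sum_{u\in\cS}\Big(4\eps+\frac{5k_u}Q\Big).
\end{align*}
Here $\tilde k_v$ is the discounted degree, and $d_v$ measures a shortage of infected neighbours of moderate degree. The term $h_v$ pays for the time that $v$ spends in $\cS$, and $g$ pays for future landings. The degree score is
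\[
y_v=\frac{\tilde k_v}Q+100\eps D_v+h_v+g .
\]
At good configurations, and after one further transition, the last three terms are nonnegative with sum at most one. Hence $|y_v-k_v/Q|\le1$ and $|\delta y_v|\le3$. The family is regular for the same reason as $(\phi_v)$, since $S/N$ and $g$ change by $O(\Delta/N)$.

We shall prove that
\begin{equation}\label{goal}
\cL^+y_v\le7\eps\quad\text{for all }v,\qquad\text{and}\qquad\cL^+y_v\le-\eps\quad\text{if }k_v\ge6Q .
\end{equation}
As $e^x-1\le x+|x|/10$ for $|x|\le0.03$, we have $\cL V_v\le V_v\,\cL^+y_v/100$. Since $V_v\le e^{0.07}$ when $k_v<6Q$, the proposition follows from \eqref{goal}.
\medskip

We begin with two estimates used in all cases. The term $g$ increases through recoveries and decreases through infections. It also increases by $5/(QN)$ at each landing in $\cS$, and these have rate at most $\frac\lambda{20}\sum_{u\in\cS}i_uk_u$. Thus
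\begin{equation}\label{driftg}
\cL^+g\le4.4\eps+\frac{5.5\mu}Q-\frac\lambda N\sum_{u\in\cS}i_u\Big(3.6\eps+\frac{4k_u}Q\Big).
\end{equation}

Next, apart from the exchange of neighbours when $v$ itself rewires, $d_v$ can increase in only two ways.
\begin{itemize}
\item {\bf Recovery of a neighbour $u$.} This lowers $B_v$ by $m_{uv}\beta(k_u)$. These amounts sum to $B_v$, and $d_v$ is a convex function of $B_v$. So the resulting increases of $d_v$ sum to at most $1-d_v$.
\item {\bf Landing on an infected neighbour $x$.} This lowers $B_v$ by at most $m_{vx}\beta(k_x)/(100q)$. It can affect $d_v$ only if $B_v\le2Q$, even when $v$ is the owner of the edge. Summing rate times increase over $x$ gives at most $\frac{\rho X}N\cdot\frac2{100q}$.
\end{itemize}
Together these two effects contribute to $100\eps\,\cL^+D_v$ at most
\begin{equation}\label{driftd}
110\eps(1-d_v)+2.2\eps\,\frac{\lambda X}N .
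\end{equation}
\smallskip

{\bf (i) The case $v\in\cI$.} We first consider $\tilde k_v$. Each of the $j_v$ edges from $v$ to a vertex $u\in\cS$ gives rise to the following terms.
\begin{itemize}
\item At rate $\rho(1-2/N)$ the edge is moved away from $v$, which lowers $\tilde k_v$ by at least $1-\alpha(k_u)$.
\item At rate at most $\lambda k_u$ the vertex $u$ is infected, and the edge loses its discount $\alpha(k_u)$.
\item At rate at most $\rho\mu/2$ a rewiring lands on $u$, and the discount falls by at most $2/q$.
\item At rate one $v$ recovers, and the discount is lost.
\end{itemize}
By \eqref{alpha} and \eqref{scales}, their contribution to $\cL^+\tilde k_v$ is at most
\begin{align}
-0.89\rho\big(1-\alpha(k_u)\big)+1.1\big(\lambda k_u\alpha(k_u)+\lambda\mu+1\big)
&\le-0.34\lambda\eps Q+1.1(\lambda\mu+1)\notag\\
&\le-\tfrac14\lambda\eps Q .\label{edge}
\end{align}
Otherwise $\tilde k_v$ changes only through landings on $v$, and through recoveries of infected neighbours, which cannot increase it.

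When $v$ recovers, $d_v$ and $i_v$ do not change. Hence $D_v$ does not increase, and it falls by $d_v/10$ if $i_v\ge5Q$. At the same transition $h_v$ rises by at most $2\eps+1/Q$. Combining this with \eqref{driftg} and \eqref{driftd}, and using \eqref{scales}, we get
\begin{equation}\label{rest}
\cL^+\big(y_v-\tilde k_v/Q\big)\le7\eps+110\eps(1-d_v)-9\eps d_v\one_{i_v\ge5Q}-\frac\lambda N\sum_{u\in\cS}i_u\Big(1.4\eps+\frac{4k_u}Q\Big).
\end{equation}

\emph{Suppose $j_v>Q/2$.} A landing on $v$ raises $\tilde k_v$ by at most one. By \eqref{edge} and \eqref{scales},
\[
\cL^+(\tilde k_v/Q)\le-\tfrac18\lambda\eps Q+\rho\mu/Q=-\lambda Q\big(\tfrac18\eps-r^{1/3}\big)\le-2 .
\]
With \eqref{rest} this gives $\cL^+y_v\le-1$.
\smallskip

\emph{Suppose $j_v\le Q/2$,} so that $A_v\le Q/2$. A landing on $v$ from the owner $u$ has rate at most $\rho i_u/N$ and raises $\tilde k_v$ by $1-\alpha(k_u)$. The recovery of $u\in\cI$ lowers $\tilde k_v$ by at least $(m_{uv}\alpha(k_u))\wedge\frac Q2$. Summed over $u$, these decreases amount to at least $\frac{B_v}{400}\wedge\frac Q2\ge\frac Q{400}(1-d_v)$. Dropping the negative terms \eqref{edge} and using \eqref{alpha},
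\[
\cL^+(\tilde k_v/Q)\le\frac{1.1\lambda}N\sum_{u\in\cS}i_u\Big(\eps+\frac{2k_u}Q\Big)-225\eps(1-d_v).
\]
Adding \eqref{rest} we obtain
\[
\cL^+y_v\le7\eps-115\eps(1-d_v)-9\eps d_v\one_{i_v\ge5Q}.
\]
This is at most $7\eps$. If $k_v\ge6Q$, then $i_v\ge5Q$ and it is at most $-2\eps$.
\medskip

{\bf (ii) The case $v\in\cS$.} Now $\tilde k_v$ increases only through landings on $v$, so
\begin{equation}\label{Sk}
\cL^+(\tilde k_v/Q)\le1.1\,\frac{\rho X}{QN}.
\end{equation}
By Proposition~\ref{local}, $\cL^+(\one_{v\in\cS}+\phi_v)\le2-0.9\lambda i_v-q\phi_v/25$. Either $i_v\ge1$ or $\phi_v\ge\frac12$, so this is at most $2-\lambda i_v/2-q/50$. Also, $\one_{v\in\cS}S$ rises by one at rate at most $N$, and falls by at least one at rate $\lambda X$. Therefore
\begin{equation}\label{Sh}
\cL^+h_v\le\eps\Big(2-\frac{\lambda i_v}2-\frac q{50}\Big)+\frac{2.2q}Q-1.8\,\frac{\rho X}{QN}.
\end{equation}

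It remains to treat $D_v$. At transitions other than the infection of $v$ we have
$\delta D_v\le(1-\pi_v/10)\,\delta d_v+(\delta\pi_v)_-/10$. In addition to \eqref{driftd}, the following terms appear in $\cL^+D_v$.
\begin{itemize}
\item {\bf Infection of $v$.} This contributes $0.11\lambda i_vd_v\pi_v$.
\item {\bf Decreases of $\pi_v$.} The expected decrease of $i_v$ per unit time is at most $(1+\lambda/20)i_v\le\lambda i_v$. This contributes at most $0.11\lambda i_v/Q$.
\item {\bf Exchange of a neighbour.} Suppose $v$ moves an edge from $u$ to $x\notin\{u,v\}$. Apart from the effect already counted in \eqref{driftd}, $B_v$ changes by at least $\beta_x-\beta(k_u)$, where $\beta_x=\one_{x\in\cI}\,\beta(k_x+1)$. We have
\begin{equation}\label{typical}
\sum_x(1-\beta_x)\le S+\frac{(\mu+1)N}{100q}\le\frac{\mu N}{10q}.
\end{equation}
An exchange raises $d_v$ by at most $(1-\beta_x)/Q$. By \eqref{typical}, such increases contribute at most $0.11\lambda i_v\mu/Q$.

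Now suppose $i_v\ge4Q$ and $d_v>0$. Then $B_v<i_v/4$, so at least half of the discordant edges of $v$ lead to vertices $u$ with $\beta(k_u)\le\frac12$. By \eqref{typical}, at least $0.9N$ targets $x\notin\{u,v\}$ have $\beta_x\ge0.9$. So at rate at least $0.45\rho i_v$ an exchange lowers $d_v$ by at least $d_v\wedge\frac{0.4}Q\ge0.4d_v/Q$. Since $q\ge Q$, these exchanges contribute at most
\[
-0.9\cdot0.9\cdot0.18\,\lambda i_vd_v\le-0.14\lambda i_vd_v .
\]
\end{itemize}
The infection term vanishes unless $i_v\ge4Q$ and $d_v>0$, and in that case the last term outweighs it. Hence
\begin{equation}\label{SD}
100\eps\,\cL^+D_v\le110\eps+2.2\eps\,\frac{\lambda X}N+100\eps\,\lambda i_v\,\frac\mu Q .
\end{equation}
We add \eqref{driftg}, \eqref{Sk}, \eqref{Sh} and \eqref{SD}. The terms involving $X$ have a nonpositive sum. So do the terms involving $\lambda i_v$, because $100\mu/Q\le\frac12$. What remains is
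\[
\cL^+y_v\le1+\frac{2.2q}Q-\frac{\eps q}{50}\le-1,
\]
since $q\ge Q\ge r^{-2/3}$ and $r\le c$. This proves \eqref{goal}, and with it Proposition~\ref{degree}. \qed

\end{document}
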